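\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newcommand{\CP}{\mathsf{C}_{=}\mathsf{P}}
\newcommand{\GapP}{\mathsf{GapP}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\mono}{mono}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Signed cycles and the complexity of chromatic equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We prove that deciding whether two graphs have the same chromatic polynomial is complete for the exact counting class $\CP$. Chromatic equivalence therefore has no short, efficiently checkable certificates unless the polynomial hierarchy collapses. The same holds for the flow polynomial, the Tutte polynomial, the chromatic symmetric function and the $U$-polynomial. We also classify all irreducible curves in the Tutte plane: deciding whether two Tutte polynomials agree along the curve is $\CP$-complete, except on the hyperbola $(X-1)(Y-1)=1$, where it is easy.

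The proofs use switching and balance, notions that also underlie the trivariate Tutte polynomial of a signed graph. We build a graph over a signed cycle so that its isomorphism type is invariant under switching. The polynomials of the balanced and the unbalanced version then differ by a prescribed integer times a nonzero polynomial.
\end{abstract}

\section{Introduction}

Two graphs are \emph{chromatically equivalent} if they have the same chromatic polynomial, and \emph{Tutte equivalent} if they have the same Tutte polynomial. In 1968 Read~\cite{read} asked for a necessary and sufficient condition for chromatic equivalence. Many constructions of equivalent pairs have been found since, among them those of Tutte~\cite{tutte} and of Bollob\'as, Pebody and Riordan~\cite{bpr}. Morgan and Farr~\cite{mf} introduced certificates, which derive an identity between chromatic polynomials by a sequence of elementary steps. Bukovac, Farr and Morgan~\cite{bfm} studied their length as an approach to the computational complexity of chromatic equivalence, showing that a polynomial bound would place the problem in $\mathsf{NP}$; see also the survey~\cite{fm}.

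The complexity of \emph{evaluating} the Tutte polynomial was determined by Jaeger, Vertigan and Welsh~\cite{jvw}, and even its sign is often hard to compute~\cite{gj}. These results do not show that equivalence is hard. A reduction to equivalence must make all the coefficients of two polynomials coincide, although it cannot compute them. To our knowledge the complexity of chromatic equivalence and of Tutte equivalence has remained open. Our main result is that both problems are complete for $\CP$, the class of problems that ask whether two counts are equal.

\paragraph{Signed cycles}
Goodall, Litjens, Regts and Vena~\cite{glrv} enumerate colorings and flows of a signed graph $\Sigma$ by a switching invariant $T_\Sigma(X,Y,Z)$, whose subset expansion weights balanced and unbalanced components differently. For the balanced and the unbalanced cycle of length $m$, the two expansions agree in $2^m-1$ of their $2^m$ terms. Their difference is $Y-Z$, and it comes from the one term that involves every edge.

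A similar cancellation occurs in our unsigned graphs, which we describe in the same terms of switching and balance. Each edge of the cycle is replaced by a gadget, which is wired to a common set of data vertices in such a way that an odd permutation of its wires changes the sign of the edge. In the difference between the balanced and the unbalanced graph, every gadget then contributes a determinant (Theorem~\ref{thm:balance}). The determinants can be chosen to vanish, whatever the number of colors, unless the colors of the data vertices encode a solution of a given Boolean problem.

\paragraph{Colorings}
From a Boolean circuit we construct two simple graphs. If the circuit accepts exactly half of its inputs they have the same $U$-polynomial, and otherwise they have different numbers of proper $4$-colorings (Theorem~\ref{thm:col}). This gives hardness for every invariant that lies between these two in strength. In particular, no answer to Read's question can be checked in $\mathsf{NP}$, or at any level of the polynomial hierarchy, unless the hierarchy collapses. Under the Exponential Time Hypothesis, computing both polynomials is optimal up to the constant in the exponent.

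\paragraph{Flows and curves}
A second construction gives bipartite graphs that are either Tutte equivalent or differ in their numbers of nowhere-zero $\mathbb Z_3$-flows and of proper $3$-colorings. It also handles every curve in the Tutte plane except the trivial hyperbola, the Ising hyperbola and the forest line. We treat the last two separately.

\paragraph{Summary of results}
Table~\ref{tab} lists the problems that we classify. Completeness always refers to polynomial-time many-one reductions.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|}
\hline
Invariant compared & Hard already for & Reference\\ \hline
$U$-polynomial, chromatic symmetric function & simple graphs & Corollary~\ref{cor:col}\\ \hline
chromatic, flow or Tutte polynomial & simple bipartite graphs & Theorem~\ref{thm:flow}\\ \hline
Tutte polynomial on an irreducible curve & graphs & Theorem~\ref{thm:curves}\\
other than $(X-1)(Y-1)=1$ & & \\ \hline
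\end{tabular}
\caption{Invariants for which deciding equality is $\CP$-complete.}\label{tab}
\end{table}

\paragraph{Organization}
Section~\ref{sec:pre} recalls the polynomials and the class $\CP$. Section~\ref{sec:rings} introduces rings over a signed cycle, proves the Balance Theorem and discusses related constructions. Sections~\ref{sec:col}--\ref{sec:curves} apply the theorem to colorings, flows and curves. A lemma on permanents is proved in Appendix~\ref{app}.

\section{Graph polynomials and exact counting}\label{sec:pre}

\subsection{Graph polynomials}

Graphs may have multiple edges unless they are called simple. For a graph $\Gamma=(V,E)$ and a coloring $\kappa:V\to[q]=\{1,\dots,q\}$, let $\mono(\kappa)$ be the number of monochromatic edges and let $\x^\kappa=\prod_{u\in V}x_{\kappa(u)}$. Put
\[
Z_\Gamma(\x;y)=\sum_{\kappa:V\to[q]}\x^\kappa\,y^{\mono(\kappa)}.
\]
Taken over all $q$, these polynomials form Stanley's symmetric Tutte function~\cite{stanley98}, which is equivalent to the $U$-polynomial of Noble and Welsh~\cite{nw}. Two graphs are \emph{$U$-equivalent} if these polynomials agree for every $q$. Setting $y=0$ gives the chromatic symmetric function~\cite{stanley95}.

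Setting every $x_i=1$ gives
\[
Z_\Gamma(q,y)=\sum_{A\subseteq E}q^{k(A)}(y-1)^{|A|},
\]
where $k(A)$ is the number of components of $(V,A)$. The chromatic polynomial is $Z_\Gamma(q,0)$, the flow polynomial is $(-1)^{|E|}q^{-|V|}Z_\Gamma(q,1-q)$, and the Tutte polynomial is
\begin{equation}\label{eq:T}
T_\Gamma(X,Y)=\frac{Z_\Gamma(q,Y)}{q^{k(E)}\,(Y-1)^{|V|-k(E)}},\qquad q=(X-1)(Y-1).
\end{equation}
Thus $U$-equivalent graphs share all of these invariants.

Replacing each edge by $j$ parallel edges (the \emph{$j$-thickening}) or by a path of $j$ edges (the \emph{$j$-stretch}) turns $Z_\Gamma(q,y)$ into
\begin{equation}\label{eq:stretch}
Z_\Gamma(q,y^j)\qquad\text{or}\qquad
\Big(\frac{(y-1)^j(X^j-1)}{q}\Big)^{|E|}Z_\Gamma\Big(q,1+\frac{q}{X^j-1}\Big)
\end{equation}
respectively, where $X=1+q/(y-1)$; see~\cite{jvw}.

\subsection{Exact counting}

The class $\GapP$ consists of the differences of two $\#\mathsf P$ functions. It is closed under subtraction, multiplication, and summation over an index of polynomial length. A language is in $\CP$ if it is the zero set of a $\GapP$ function. The standard complete problem is to decide whether a Boolean circuit accepts exactly half of its inputs. For these facts see~\cite{ffk,wagner}.

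\begin{proposition}\label{prop:member}
Deciding whether two graphs have the same chromatic, flow, Tutte or $U$-polynomial, or the same chromatic symmetric function, is in $\CP$. So is deciding whether their Tutte polynomials agree on a fixed irreducible algebraic curve in $\mathbb C^2$.
\end{proposition}

\begin{proof}
By the expansions above, each coefficient is a $\GapP$ function of the graph and the monomial. For the symmetric functions it suffices to take $q$ equal to the larger number of vertices. The sum of the squared differences of corresponding coefficients is then in $\GapP$.

The rational polynomials that vanish on an irreducible curve form a non-maximal prime ideal of $\mathbb Q[X,Y]$. This ideal is therefore principal, possibly zero. For polynomials of a given degree, membership is a system of integer linear equations in the coefficients, and the system can be computed in polynomial time. We again take a sum of squares.
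\end{proof}

All our reductions start from the following problem.

\begin{definition}
An \emph{instance} consists of a set of Boolean variables partitioned into pairs $\{z,\bar z\}$, a family $\F$ of sets of two or three variables that includes all these pairs, and a distinguished variable $z_0$. A \emph{solution} makes exactly one variable true in each member of $\F$. The \emph{gap} $\Delta$ is the number of solutions with $z_0$ true minus the number with $z_0$ false.
\end{definition}

\begin{lemma}\label{lem:gap}
From a Boolean circuit one can construct in polynomial time an instance, with linearly many variables and sets, whose gap is the number of accepted inputs minus the number of rejected inputs. Hence deciding whether $\Delta=0$ is $\CP$-hard.
\end{lemma}

\begin{proof}
We may assume that the gates are negations and binary conjunctions. Take a pair of variables for each input, and represent negation by passing to the other member of a pair. For a conjunction of $z$ and $z'$, take four new pairs with first members $g,u,u',u''$, and the sets $\{\bar z,g,u\}$, $\{\bar z',g,u'\}$ and $\{u,u',u''\}$. These impose
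\[
g+u=z,\qquad g+u'=z',\qquad u+u'+u''=1.
\]
For given $z,z'\in\{0,1\}$ there is exactly one solution in zeros and ones, and it has $g=zz'$. Let $z_0$ represent the output.
\end{proof}

\section{Rings over a signed cycle}\label{sec:rings}

\subsection{Links and tests}

Let $m\geq4$ be even, and call the vertices of the cycle $C_m$ alternately even and odd. A signature $\sigma:E(C_m)\to\{\pm1\}$ is \emph{balanced} if the product of its values is $1$. \emph{Switching} at a vertex negates the signs of the two incident edges. Two signatures are related by switchings exactly when both are balanced or both are unbalanced.

Let $S_r$ be the group of permutations of $\{0,\dots,r-1\}$. A triple $(s,s',\pi)\in\{\pm1\}^2\times S_r$ is \emph{positive} if $ss'\sgn\pi=1$. The positive triples form a group.

\begin{definition}
A \emph{link of width $r\geq2$} is a connected graph $L$ with distinct, pairwise non-adjacent terminals $a_+,a_-,b_+,b_-,w_0,\dots,w_{r-1}$ such that, for each positive triple $(s,s',\pi)$, some automorphism of $L$ acts by
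\[
a_\epsilon\mapsto a_{s\epsilon},\qquad b_\epsilon\mapsto b_{s'\epsilon},\qquad w_j\mapsto w_{\pi(j)}.
\]
A link may have one more terminal, its \emph{hub}, which these automorphisms fix.

The \emph{ring} over $(C_m,\sigma)$ has two vertices $(u,+)$ and $(u,-)$ for each vertex $u$ of $C_m$, and a copy $L^e$ of $L$ for each edge $e$. If $e$ has even end $u$ and odd end $u'$, then $a^e_\epsilon$ is identified with $(u,\epsilon)$ and $b^e_\epsilon$ with $(u',\sigma(e)\epsilon)$. The hubs, if present, are identified with each other.
\end{definition}

\begin{definition}
Let $D$ be a graph, the \emph{data graph}. A \emph{test} is an $r$-tuple $(N_0,\dots,N_{r-1})$ of multisets of vertices of $D$. Suppose that each edge $e$ of $C_m$ has been assigned a test $(N^e_j)_j$. For a family $\pi=(\pi_e)$ of elements of $S_r$, the graph $\Gamma(\sigma,\pi)$ is obtained from the disjoint union of $D$ and the ring by joining $w^e_{\pi_e(j)}$ to each element of $N^e_j$, with multiplicity, for all $e$ and $j$.
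\end{definition}

\begin{proposition}\label{prop:switch}
Up to isomorphism, $\Gamma(\sigma,\pi)$ depends on $\sigma$ and $\pi$ only through the sign $\prod_e\sigma(e)\sgn\pi_e$.
\end{proposition}

\begin{proof}
Relabelling $L^e$ by the automorphism for $(1,\sgn\pi_e,\pi_e)$ replaces $\pi_e$ by the identity and $\sigma(e)$ by $\sigma(e)\sgn\pi_e$. It remains to check invariance under switching. Switching at an odd vertex $u'$ amounts to exchanging the names of $(u',+)$ and $(u',-)$. To switch at an even vertex $u$, exchange the names of $(u,+)$ and $(u,-)$, and relabel both incident links by the automorphism for $(-1,-1,\mathrm{id})$.
\end{proof}

We write $\Gamma_+$ and $\Gamma_-$ for the two resulting graphs, according to this sign. They have the same numbers of vertices, edges and components.

\subsection{The Balance Theorem}

For functions $f_0,\dots,f_{r-1}$ on $[q]$, let $f_0\wedge\dots\wedge f_{r-1}$ be the function $\gamma\mapsto\det(f_j(\gamma_l))_{j,l}$ on $[q]^r$. It is multilinear and alternating in the $f_j$. We write $\one$ for the constant function $1$ on $[q]$ and $\delta_c$ for the indicator function of a color $c$.

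Given a coloring $\kappa$ of $D$ and a multiset $N$ of its vertices, set
\[
f_N(c)=y^{|\{z\in N\,:\,\kappa(z)=c\}|}.
\]
The \emph{value} of a test $(N_0,\dots,N_{r-1})$ at $\kappa$ is $f_{N_0}\wedge\dots\wedge f_{N_{r-1}}$. We denote the value of the test on $e$ by $\omega_e^\kappa$. For a family of functions $\omega_e$ on $[q]^r$, define the multilinear form
\[
R\big((\omega_e)_e\big)=\sum_\lambda\x^\lambda y^{\mono(\lambda)}\prod_e\omega_e\big(\lambda(w^e_0),\dots,\lambda(w^e_{r-1})\big),
\]
where $\lambda$ runs over the $q$-colorings of the ring over the all-positive cycle. When every $\omega_e$ equals $\xi$ we write $R[\xi]$.

\begin{theorem}[Balance Theorem]\label{thm:balance}
Every graph invariant $I$ with values in a rational vector space satisfies
\begin{equation}\label{eq:avg}
I(\Gamma_+)-I(\Gamma_-)=\frac{2}{(r!)^m}\sum_\pi\Big(\prod_e\sgn\pi_e\Big)I\big(\Gamma(+,\pi)\big),
\end{equation}
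where $+$ is the all-positive signature. If $D$ has no edges, then
\begin{equation}\label{eq:balance}
Z_{\Gamma_+}(\x;y)-Z_{\Gamma_-}(\x;y)=\frac{2}{(r!)^m}\sum_{\kappa:V(D)\to[q]}\x^\kappa\,R\big((\omega^\kappa_e)_e\big).
\end{equation}
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:switch}, half of the $(r!)^m$ families $\pi$ give $\Gamma_+$ with coefficient $1$, and the others give $\Gamma_-$ with coefficient $-1$. This proves~\eqref{eq:avg}.

Now fix colorings $\kappa$ of $D$ and $\lambda$ of the ring. The edges between $L^e$ and $D$ contribute the weight $\prod_jf_{N^e_j}(\lambda(w^e_{\pi_e(j)}))$, and no other factor depends on $\pi_e$. The signed sum of this weight over $\pi_e$ is the determinant that defines $\omega^\kappa_e$. This proves~\eqref{eq:balance}.
\end{proof}

To show that the right-hand side of~\eqref{eq:balance} is nonzero we use a transfer matrix. Suppose that $L$ has no hub. For $\alpha,\beta\in[q]^2$ and $\gamma\in[q]^r$, let $\Lambda(\alpha,\beta,\gamma)$ be the sum of $y^{\mono}$ over the colorings of $L$ that give $(a_+,a_-)$, $(b_+,b_-)$ and $(w_j)_j$ the colors $\alpha$, $\beta$ and $\gamma$. Given a function $\xi$ on $[q]^r$, define the $q^2\times q^2$ matrix
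\[
M(\alpha,\beta)=\sum_\gamma\xi(\gamma)\Lambda(\alpha,\beta,\gamma).
\]
If $L$ has a hub, there is one such matrix for each color of the hub.

\begin{lemma}\label{lem:trace}
When every $x_i=1$, we have $R[\xi]=\tr(MM^{\mathsf T})^{m/2}$, summed over the colors of the hub if there is one. If moreover $y$ and $\xi$ are real and some entry of some $M$ is nonzero, then $R[\xi]>0$.
\end{lemma}

\begin{proof}
Fix the colors of the hub and of the vertices $(u,\pm)$. Each edge of $C_m$ then contributes $M(\alpha,\beta)$, where $\alpha$ lies over its even end and $\beta$ over its odd end. Summing gives the trace. For real $M\neq0$, the matrix $MM^{\mathsf T}$ is nonzero and positive semidefinite.
\end{proof}

\paragraph{Related work on twisted graphs and equality of counts}
Gadgets whose automorphisms flip an even number of pairs of terminals are due to Cai, F\"urer and Immerman~\cite{cfi}. The link in Section~\ref{sec:forest} is their gadget, and our other links are variants of it. Curticapean~\cite{curt} expressed a signed count of perfect matchings as the difference of two unsigned counts, and deduced that comparing numbers of perfect matchings is $\CP$-complete. The closest result we know for a whole polynomial is that of B\"oker, Chen, Grohe and Rattan~\cite{bcgr}: it is $\CP$-complete to decide whether two graphs receive equally many homomorphisms \emph{from} each complete graph. Chromatic equivalence asks the same about homomorphisms \emph{to} complete graphs, and was studied from the viewpoint of logic by Atserias, Kolaitis and Wu~\cite{akw}.

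\section{Colorings}\label{sec:col}

We begin with a link that compares the signs of two permutations of four colors.

\begin{lemma}\label{lem:link4}
There is a simple link of width $4$, without a hub, for which $M\neq0$ when $q=4$, $y=0$ and $\xi=\delta_1\wedge\delta_2\wedge\delta_3\wedge\delta_4$.
\end{lemma}

\begin{proof}
Write $(d_0,d_1,d_2,d_3)=(a_+,a_-,b_+,b_-)$. For each pair $\rho,\pi\in S_4$ of opposite signs, add a claw with leaves $u_0,u_1,u_2$. Join its center to $d_{\rho(3)}$. Join $u_i$ to $w_{\pi(i+1)}$ and to the two vertices $d_l$ other than $d_{\rho(i)}$ and $d_{\rho(i+1)}$. Two permutations of equal sign, one of the $d_l$ and one of the $w_j$, permute the claws. Hence this graph is a link.

Color the $d_l$ bijectively by $\lambda$ and the $w_j$ bijectively by $\gamma$. Consider the claw for $(\rho,\pi)$, and write $c_i=\lambda_{\rho(i)}$. In a proper coloring its center has a color in $\{c_0,c_1,c_2\}$, and $u_i$ has a color in the nonempty set $\{c_i,c_{i+1}\}\setminus\{\gamma_{\pi(i+1)}\}$. The leaves use all of $c_0,c_1,c_2$ only when each $u_i$ has color $c_i$. So the claw cannot be properly colored if and only if $\gamma_{\pi(i)}=c_i$ for $i=1,2,3$, that is, if and only if $\gamma\circ\pi=\lambda\circ\rho$.

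This happens for some claw exactly when $\lambda$ and $\gamma$ have opposite signs. Therefore the nonzero terms in the entry of $M$ indexed by $\lambda$ are those in which $\gamma$ has the sign of $\lambda$. These twelve terms all have the same sign.
\end{proof}

\begin{theorem}\label{thm:col}
From an instance with gap $\Delta$ one can construct in polynomial time two connected simple graphs, with $O(|\F|)$ vertices and edges, that are $U$-equivalent if $\Delta=0$ and have different numbers of proper $4$-colorings if $\Delta\neq0$.
\end{theorem}\begin{proof}
Use the link of Lemma~\ref{lem:link4}. The data graph is edgeless, and its vertices are the $2n$ variables and three further vertices $p_1,p_2,p_3$. The tests are
\begin{enumerate}
\item[(a)] $(\emptyset,\{p_1\},\{p_2\},\{p_3\})$, taken once or twice so as to make the total number $m$ of tests even;
\item[(b)] $(\emptyset,\{z,p_3\},\{p_1,p_2\},\{z,p_1,p_2,p_3\})$ for each variable $z$, taken twice for $z=z_0$;
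\item[(c)] $(\emptyset,S,\{p_2\},\{p_3\})$ for each $S\in\F$;
\item[(d)] $(\emptyset,\{p_1\},S',\{p_3\})$ for each $S\in\F$ and each two-element subset $S'$ of $S$.
\end{enumerate}
The graphs $\Gamma_\pm$ are connected and simple, and have the stated size.

Fix $q$ and a coloring $\kappa$ of $D$. Put $v=y-1$, $c_i=\kappa(p_i)$ and
\[
\xi_c=\one\wedge\delta_{c_1}\wedge\delta_{c_2}\wedge\delta_{c_3}.
\]
Test (a) has value $v^3\xi_c$. It vanishes unless $c_1,c_2,c_3$ are distinct, so assume that they are.

In test (b) put $g=f_{\{z,p_3\}}-\one$ and $g'=f_{\{p_1,p_2\}}-\one=v(\delta_{c_1}+\delta_{c_2})$. The last of the four functions is the pointwise product $(\one+g)(\one+g')$, so the value of the test is
\[
\one\wedge g\wedge g'\wedge gg'.
\]
If $\kappa(z)\notin\{c_1,c_2\}$, then $gg'=0$ and the value vanishes. If $\kappa(z)=c_i$ with $i\in\{1,2\}$, then $g=v(\delta_{c_i}+\delta_{c_3})$ and $gg'=v^2\delta_{c_i}$, and the value is $(-1)^iv^4\xi_c$. We may thus assume that every variable has color $c_1$, which we read as true, or $c_2$, which we read as false.

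Test (c) now has value $v^2(y^i-1)\xi_c$, where $i$ is the number of true variables in $S$. Test (d) has value $v^2(y^j-1)\xi_c$, where $j$ is the number of false variables in $S'$. Hence $\kappa$ contributes to~\eqref{eq:balance} only if it is a solution. For a solution we always have $i=1$. The values of $j$ are $1,1,2$ in some order when $|S|=3$, and $j=1$ when $|S|=2$. Exactly $n$ variables are true, so the signs from the tests (b) multiply to $(-1)^{n+1}$ if $z_0$ is true and to $(-1)^n$ otherwise.

The Balance Theorem therefore gives
\[
Z_{\Gamma_+}(\x;y)-Z_{\Gamma_-}(\x;y)=\frac{2(-1)^{n+1}}{24^m}\,\Delta\,(y-1)^{e_1}(y+1)^{e_2}\sum_c(x_{c_1}x_{c_2})^{n+1}x_{c_3}R[\xi_c],
\]
where $c$ runs over the triples of distinct colors and the exponents $e_1,e_2$ depend only on the instance. If $\Delta=0$, this vanishes for every $q$.

Now take $q=4$, $y=0$ and every $x_i=1$. Then $\xi_c=\pm\delta_1\wedge\delta_2\wedge\delta_3\wedge\delta_4$, so each $R[\xi_c]$ is positive by Lemmas~\ref{lem:trace} and~\ref{lem:link4}. The difference of the numbers of proper $4$-colorings is thus a nonzero multiple of $\Delta$.
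\end{proof}

Theorem~\ref{thm:col}, Lemma~\ref{lem:gap} and Proposition~\ref{prop:member} give the following.

\begin{corollary}\label{cor:col}
It is $\CP$-complete to decide whether two simple graphs are chromatically equivalent, whether they are Tutte equivalent, whether they have the same chromatic symmetric function, and whether they are $U$-equivalent.
\end{corollary}

\begin{corollary}
None of these four problems lies in the polynomial hierarchy unless the hierarchy collapses. Under the Exponential Time Hypothesis, none can be solved in time $2^{o(n)}$ on graphs with $n$ vertices.
\end{corollary}

\begin{proof}
Toda~\cite{toda} proved that $\mathsf{PH}\subseteq\mathsf P^{\#\mathsf P}$. The answers of a $\#\mathsf P$ oracle can be guessed and then verified by a $\CP$ oracle, so $\mathsf{PH}\subseteq\mathsf{NP}^{\CP}$. If a $\CP$-complete problem is in $\Sigma^p_k$, it follows that $\mathsf{PH}=\Sigma^p_{k+1}$.

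The Exponential Time Hypothesis implies that satisfiability of a $3$-CNF formula $\varphi$ with $\ell$ clauses cannot be decided in time $2^{o(\ell)}$~\cite{ipz}. For a new variable $z$, the circuit $z\vee\varphi$ accepts exactly half of its inputs if and only if $\varphi$ is unsatisfiable. The graphs constructed from this circuit have $O(\ell)$ vertices.
\end{proof}

For comparison, the Tutte polynomial of a simple graph can be computed in time $2^nn^{O(1)}$~\cite{bhkk}.

\section{Flows}\label{sec:flow}

In this section and the next, every $x_i$ equals $1$. Here we use the link of width $3$ that has one inner vertex for each positive triple $(s,s',\pi)$. This vertex is joined by one edge to each of $a_s$ and $w_{\pi(1)}$, and by two edges to each of $b_{s'}$ and $w_{\pi(2)}$. The positive triples act on the inner vertices by multiplication, so this is a link.

For distinct colors $c_1,c_2$, let $M$ be the matrix associated with $\xi=\one\wedge\delta_{c_2}\wedge\delta_{c_1}$, and for $k\geq1$ set
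\[
\Phi_k(q,y)=\tr(MM^{\mathsf T})^k.
\]
This does not depend on the choice of $c_1,c_2$. It is a sum over colorings in which the weight depends only on which vertices share a color and which have color $c_1$ or $c_2$. The number of colorings with a given pattern is a falling factorial in $q-2$, so $\Phi_k$ is a polynomial in $q$ and $y$.

\begin{proposition}\label{prop:three}
From an instance with gap $\Delta$ and any integer $k$ above a threshold linear in $|\F|$, one can construct, in time polynomial in $k$, connected graphs $\Gamma_\pm$ with
\[
Z_{\Gamma_+}(q,y)-Z_{\Gamma_-}(q,y)=\frac{2}{36^k}\,\Delta\,q(q-1)\,\theta(y)^{2k}\,\Phi_k(q,y),
\]
where $\theta(y)=y(y-1)^3(y+1)$.
\end{proposition}

\begin{proof}
The data graph is edgeless, and its vertices are the variables and two further vertices $p_1,p_2$. To a three-element multiset $S$ we associate the test $(\emptyset,S,2S)$, where $2S$ has doubled multiplicities. Its value is the Vandermonde determinant $\one\wedge f_S\wedge f_S^2$. If $S$ receives one color or three colors, then $f_S$ takes at most two values and the determinant vanishes. If $S$ receives the color $c$ twice and $c'$ once, expanding gives the value $\theta(y)\,\one\wedge\delta_{c'}\wedge\delta_c$.

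Take the multisets $\{p_1,p_1,p_2\}$ and $\{z_0,p_1,p_2\}$ once each, and take each of the following twice:
\begin{itemize}
\item $\{z,p_1,p_2\}$ for each variable $z$;
\item $S'\cup\{p_1\}$ for each two-element subset $S'$ of a member of $\F$;
\item $S$ for each $S\in\F$ of size three, and $S\cup\{p_2\}$ for each $S\in\F$ of size two.
\end{itemize}
Add pairs of copies of $\{p_1,p_1,p_2\}$ until there are $m=2k$ tests.

Each multiset receives exactly two colors if and only if the colors $c_i=\kappa(p_i)$ are distinct, each variable has color $c_1$ (true) or $c_2$ (false), and the resulting assignment is a solution. In that case each test has value $\theta(y)\xi$ or $-\theta(y)\xi$, according as its majority color is $c_1$ or $c_2$. The product of these signs is $1$ if $z_0$ is true and $-1$ otherwise. There are $q(q-1)$ choices for $(c_1,c_2)$. The formula now follows from Theorem~\ref{thm:balance} and Lemma~\ref{lem:trace} for all integers $q\geq2$, and hence as a polynomial identity.
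\end{proof}

\begin{lemma}\label{lem:Phi}
The coefficient of $y^{84k}$ in $\Phi_k(q,y)$ is $2\cdot36^k\big((2q-3)^k+q-3\big)$. Moreover, $\Phi_k(3,2)$ and $\Phi_k(3,-2)$ are positive.
\end{lemma}

\begin{proof}
Let $q\geq3$ be an integer, and let $\gamma=(\gamma_0,\gamma_1,\gamma_2)$ consist of distinct colors, with indices read modulo $3$. For colors $c,c'$ and a sign $\epsilon$, put
\[
h_\epsilon(c,c')=\prod_{\pi\,:\,\sgn\pi=\epsilon}\ \sum_{\eta\in[q]}y^{\delta_c(\eta)+2\delta_{c'}(\eta)+\delta_{\gamma_{\pi(1)}}(\eta)+2\delta_{\gamma_{\pi(2)}}(\eta)}.
\]
Summing over the colors of the inner vertices gives $\Lambda(\alpha,\beta,\gamma)=\prod_{s,s'}h_{ss'}(\alpha_s,\beta_{s'})$. Running through the three permutations of each sign, we find
\[
h_\pm(\gamma_i,\gamma_i)=A_0,\qquad h_\pm(\gamma_i,\gamma_{i+1})=h_\mp(\gamma_{i+1},\gamma_i)=A_\pm,
\]
where
\begin{align*}
A_0&=(q-3+y+y^2+y^3)(q-2+y^2+y^4)(q-2+y+y^5),\\
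A_+&=(q-2+y^2+y^4)(q-3+y+y^2+y^3)^2,\\
A_-&=(q-3+2y+y^4)(q-3+3y^2)(q-2+2y^3).
\end{align*}
These have degrees $12$, $10$ and $9$ in $y$.

In all other cases $h_\epsilon(c,c')$ has degree at most $9$. Indeed, the degrees of its three factors are $2,2,3$ if only $c$ occurs in $\gamma$, and $2,3,4$ if only $c'$ does. If neither occurs, they are $3,3,3$ for $c=c'$ and $2,2,2$ for $c\neq c'$.

Write $\bar\beta$ for $\beta$ reversed, and let $M_\gamma(\alpha,\beta)=\Lambda(\alpha,\beta,\gamma)-\Lambda(\alpha,\bar\beta,\gamma)$. Since $\xi=\sum_{o\neq c_1,c_2}\delta_o\wedge\delta_{c_2}\wedge\delta_{c_1}$, the symmetries of the link give
\[
M=3\sum_{o\neq c_1,c_2}M_{(o,c_2,c_1)}.
\]
The entry $M_\gamma(\alpha,\beta)$ changes sign when either pair is reversed, so it vanishes if either pair repeats a color. For the pairs $\tau_i=(\gamma_i,\gamma_{i+1})$, the values above give
\begin{equation}\label{eq:entries}
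M_\gamma(\tau_i,\tau_i)=0,\qquad M_\gamma(\tau_i,\tau_{i+1})=-M_\gamma(\tau_{i+1},\tau_i)=A_0(A_+^3-A_-^3).
\end{equation}
The last polynomial is monic of degree $42$.

Any remaining nonzero entry involves a color outside $\gamma$. In each of the two products that define it, the two factors involving that color have degree at most $9$, and at most one of the other two factors is $A_0$. Its degree is therefore at most $9+9+12+10=40$.

It follows that $M$ has degree $42$. After deleting zero rows and columns, its leading coefficient is $3J\otimes\left(\begin{smallmatrix}1&-1\\-1&1\end{smallmatrix}\right)$. Here $J$ is the skew-symmetric matrix indexed by the pairs $p=(c_2,c_1)$, $r_o=(c_1,o)$ and $s_o=(o,c_2)$ whose positive entries are
\[
J(s_o,p)=J(p,r_o)=J(r_o,s_o)=1.
\]
On the span of $p$, $\sum_or_o$ and $\sum_os_o$, in the corresponding orthonormal basis, $J$ has off-diagonal entries of absolute values $\sqrt{q-2}$, $\sqrt{q-2}$ and $1$. On this span $JJ^{\mathsf T}$ thus has eigenvalues $0$, $2q-3$ and $2q-3$. On the orthogonal complement, which has dimension $2(q-3)$, it is the identity. The scalar $3$ and the $2\times2$ block contribute $9^k4^k$ to the trace. This proves the first assertion.

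For $q=3$, the triple $(A_0,A_+,A_-)$ equals $(10290,4116,4080)$ at $y=2$ and $(4158,756,-2160)$ at $y=-2$. In both cases $M$ is real, and it is nonzero by~\eqref{eq:entries}.
\end{proof}

\begin{theorem}\label{thm:flow}
From an instance with gap $\Delta$ one can construct in polynomial time two simple bipartite graphs that are Tutte equivalent if $\Delta=0$, and that otherwise differ both in their numbers of proper $3$-colorings and in their numbers of nowhere-zero $\mathbb Z_3$-flows. Hence deciding equality of chromatic, of flow, or of Tutte polynomials is $\CP$-complete for simple bipartite graphs.
\end{theorem}

\begin{proof}
Take the $2$-stretches of the graphs $\Gamma_\pm$ of Proposition~\ref{prop:three}. They are connected, simple and bipartite. If $\Delta=0$, then by~\eqref{eq:stretch} they have the same polynomial $Z(q,y)$.

By~\eqref{eq:stretch} again, their numbers of proper $3$-colorings are $Z_{\Gamma_\pm}(3,2)$. Stretching preserves the number of nowhere-zero flows, so their numbers of nowhere-zero $\mathbb Z_3$-flows are a common nonzero multiple of $Z_{\Gamma_\pm}(3,-2)$. If $\Delta\neq0$, both pairs of numbers differ by Proposition~\ref{prop:three} and Lemma~\ref{lem:Phi}.
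\end{proof}

\section{Curves in the Tutte plane}\label{sec:curves}

Let $\mathcal H_q$ denote the hyperbola $(X-1)(Y-1)=q$.

\begin{theorem}\label{thm:curves}
Let $\mathcal C$ be an irreducible algebraic curve in $\mathbb C^2$. Deciding whether the Tutte polynomials of two graphs agree on $\mathcal C$ takes polynomial time if $\mathcal C=\mathcal H_1$, and is $\CP$-complete otherwise.
\end{theorem}

On $\mathcal H_1$ we have $T_\Gamma=Y^{|E|}(Y-1)^{k(E)-|V|}$, which proves the first assertion. Membership in $\CP$ is Proposition~\ref{prop:member}. We prove hardness in three cases.

\subsection{Curves other than $\mathcal H_2$ and $Y=1$}

This case includes the reliability line $X=1$. We use the Skolem--Mahler--Lech theorem~\cite{lech}: the set of indices at which a linear recurrence sequence of complex numbers vanishes is eventually periodic.

\begin{lemma}\label{lem:prog}
Let $q_0\in\mathbb C\setminus\{2\}$. For all but finitely many $y_0\in\mathbb C$, there is an infinite arithmetic progression of integers $k$ on which $\Phi_k(q_0,y_0)\neq0$.
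\end{lemma}

\begin{proof}
For an integer $q\geq6$, the matrix $MM^{\mathsf T}$ commutes with all permutations of the colors that fix $c_1$ and $c_2$. These permutations have at most $N=6^4$ orbits on $[q]^4$, so $MM^{\mathsf T}$ lies in an algebra of dimension at most $N$. Hence the infinite matrix $(\Phi_{i+j-1})_{i,j\geq1}$ has rank at most $N$. Its minors are polynomials in $q$ and $y$, so the same bound holds for all complex $q$ and $y$.

At any point $(q_0,y_0)$, a dependence among the rows shows that $(\Phi_k)$ satisfies a linear recurrence. Moreover, if the sequence has a last nonzero term $\Phi_K$, then the leading $K\times K$ submatrix is nonsingular, and so $K\leq N$.

The expression $(2q_0-3)^K+q_0-3$ cannot vanish for two consecutive positive values of $K$. Subtraction would give $(2q_0-3)^K(2q_0-4)=0$, so $q_0=3/2$, where the expression equals $-3/2$. By Lemma~\ref{lem:Phi}, there is thus a $K>N$ for which $\Phi_K(q_0,y)$ is a nonzero polynomial in $y$. If $y_0$ is not one of its roots, the sequence $(\Phi_k(q_0,y_0))$ has infinitely many nonzero terms. The Skolem--Mahler--Lech theorem supplies the progression.
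\end{proof}

Suppose that $\mathcal C$ is none of $\mathcal H_1$, $\mathcal H_2$ and the line $Y=1$. It meets these curves in finitely many points and is uncountable. So it has a point $(X_0,Y_0)$ outside them with a transcendental coordinate. Put $q_0=(X_0-1)(Y_0-1)$.

If $Y_0$ is transcendental, we use $j$-thickenings and put $y_j=Y_0^j$. Otherwise $X_0$ is transcendental and $q_0\neq0$; we then use $j$-stretches and put $y_j=1+q_0/(X_0^j-1)$. In both cases the $y_j$ are distinct and the prefactor in~\eqref{eq:stretch} is nonzero. By Lemma~\ref{lem:prog} we can fix $j$ and a progression of integers $k$, depending only on $\mathcal C$, such that $\theta(y_j)\Phi_k(q_0,y_j)\neq0$ throughout the progression.

Given an instance, apply Proposition~\ref{prop:three} with the least admissible $k$ in the progression, and thicken or stretch both graphs. If $\Delta=0$, the resulting graphs are Tutte equivalent. In general, by~\eqref{eq:T} and~\eqref{eq:stretch}, the difference of their Tutte polynomials at $(X_0,Y_0)$ is a nonzero multiple of
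\[
\Delta\,(q_0-1)\,\theta(y_j)^{2k}\,\Phi_k(q_0,y_j).
\]
This includes $q_0=0$: the graphs are connected, so the factor $q$ in Proposition~\ref{prop:three} cancels the one in the denominator of~\eqref{eq:T}. Thus the polynomials agree on $\mathcal C$ if and only if $\Delta=0$.

\subsection{The Ising hyperbola}

Here $q=2$, and we use a link of width $2$ with a hub. It has one inner vertex for each positive triple $(s,s',\pi)$, joined to $a_s$, $b_{s'}$, $w_{\pi(1)}$ and the hub. Let $\xi=\delta_1\wedge\delta_2$. Give $a_+$, $b_+$ and the hub color $1$, and give $a_-$ and $b_-$ color $2$. The corresponding entry of $M$ is
\[
\pm\big((y^3+y)^4-(y^4+1)(2y^2)^3\big)=\pm y^4(y^2-1)^4.
\]
By Lemma~\ref{lem:trace}, $R[\xi]$ is a nonzero polynomial in $y$.

Take the edgeless data graph on the variables and $p_1,p_2$. Include the test $(\{p_1\},\{p_2\})$, which vanishes unless the colors $c_i=\kappa(p_i)$ are distinct. Read $c_1$ as true and put $\xi_c=\delta_{c_1}\wedge\delta_{c_2}=\pm\xi$. If $N$ and $N'$ both have $\ell$ elements, of which $i$ and $i'$ respectively have color $c_1$, then
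\[
f_N\wedge f_{N'}=y^\ell\big(y^{i-i'}-y^{i'-i}\big)\xi_c .
\]

For each $S\in\F$ and each $j\in\{0,\dots,|S|\}\setminus\{1\}$, include the test $(S,N')$ in which $N'$ consists of $j$ copies of $p_1$ and $|S|-j$ copies of $p_2$. These tests are all nonzero exactly at the solutions, and their values are then the same for every solution. Finally include $(\emptyset,\{z_0\})$, whose value is $(1-y)\xi_c$ if $z_0$ is true and $(y-1)\xi_c$ otherwise. Repeat the first test if necessary to make $m$ even.

As $m$ is even, the two choices of $(c_1,c_2)$ contribute equally to~\eqref{eq:balance}. Hence $Z_{\Gamma_+}(2,y)-Z_{\Gamma_-}(2,y)$ is $\Delta$ times a nonzero polynomial. By~\eqref{eq:T}, the Tutte polynomials agree on $\mathcal H_2$ if and only if $\Delta=0$.

\subsection{The forest line}\label{sec:forest}

For graphs of equal rank, agreement on $Y=1$ is equivalent to equality of the polynomials $W_\Gamma(t)=\sum_At^{|A|}$, summed over the forests $A\subseteq E$. We pass through a permanent; the following lemma is proved in Appendix~\ref{app}.

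\begin{lemma}\label{lem:per}
From an instance with gap $\Delta$ one can construct in polynomial time a square matrix $B$ of even order $m\geq4$, with entries in $\{0,\pm1\}$ and no zero row, such that $\per B$ is a positive multiple of $\Delta$.
\end{lemma}

We count forests in the commutative algebra over $\mathbb Z[t]$ generated by symbols $[uu']$, one for each unordered pair of possibly equal vertices. A monomial is regarded as a multigraph. It is set to zero if it contains a cycle, where loops and parallel edges count as cycles. Two forests are identified if they have the same components. Let $\langle\cdot\rangle$ be the linear functional with value $1$ on every forest, so that
\[
W_\Gamma=\Big\langle\prod_{e\in E}(1+t[e])\Big\rangle.
\]

Two rules will be used. First, in the presence of a factor $[zc]$ we may substitute $c$ for $z$ in all other factors. Second, inside $\langle\cdot\rangle$, a vertex that occurs in only one factor may be \emph{erased}, by removing it from its component in each term of that factor. Erasing a vertex whose three edges lead to $u,u',u''$ leaves the factor
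\[
K(u,u',u'')=1+3t+t^2\big([uu']+[uu'']+[u'u'']\big)+t^3[uu'][uu''].
\]

\paragraph{The tests}
The data graph has vertices $c,z_1,\dots,z_m$, and four more for each nonzero entry $B_{ej}$. Two of these four are \emph{positive}, and each is joined to $z_j$ and to $c$. The other two are \emph{negative}; one is joined twice to $z_j$ and the other twice to $c$. Row $e$ defines a test $(N^e_0,N^e_1)$. If $B_{ej}=1$, the positive vertices go into $N^e_1$ and the negative vertices into $N^e_0$. If $B_{ej}=-1$, it is the other way round.

When attached to a terminal $w$ and erased, the positive and the negative vertices contribute
\[
Q_+(w,z_j)=K(w,z_j,c)^2\qquad\text{and}\qquad Q_-(w,z_j)=K(w,z_j,z_j)K(w,c,c)
\]
respectively. Any two of $[wz]$, $[wc]$ and $[zc]$ have the same product, and each has square zero. Expanding with these relations gives
\[
Q_+(w,z)-Q_-(w,z)=[zc]\,g(w),\qquad g(w)=2t^2\big(1+3t+t(1+4t)[wc]\big).
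\]
At $z=c$, both $Q_+$ and $Q_-$ become $Q(w)=(1+3t)^2+4t^2(1+3t)[wc]$.

Let row $e$ have $d=d_e$ nonzero entries, and let $F_i(w)$ be the product of the $d$ factors contributed by $N^e_i$. In~\eqref{eq:avg}, the signed sum over $\pi_e$ produces
\[
F_0(w_0)F_1(w_1)-F_1(w_0)F_0(w_1)=F_0(w_0)\,(F_1-F_0)(w_1)-(F_1-F_0)(w_0)\,F_0(w_1).
\]
By telescoping, $(F_1-F_0)(w)$ is a sum over $j$ of $B_{ej}[z_jc]\,g(w)$ times a product of $d-1$ factors of the form $Q_\pm$.

Multiply these expressions over the $m$ rows. A term is nonzero only if its $m$ factors $[z_jc]$ are distinct, and then we may substitute $c$ for every $z_j$ in the other factors. The product is therefore $\per B\prod_j[z_jc]$ times the product over the rows of
\[
Q(w_0)^{d-1}Q(w_1)^{d-1}\big(Q(w_0)g(w_1)-g(w_0)Q(w_1)\big)=2t^3(1+3t)^{4d-2}\big([w_1c]-[w_0c]\big).
\]
The $z_j$ can now be erased. Consequently $W_{\Gamma_+}-W_{\Gamma_-}$ is $\per B$ times a nonzero polynomial times
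\begin{equation}\label{eq:forestring}
\Big\langle\prod_{e'}(1+t[e'])\prod_e\big([w^e_1c]-[w^e_0c]\big)\Big\rangle,
\end{equation}
where $e'$ runs over the edges of the ring over the all-positive cycle. It remains to choose a link for which~\eqref{eq:forestring} is nonzero.

\paragraph{The link}
Take the link of width $2$ with one inner vertex for each positive triple $(s,s',\pi)$, joined to $a_s$, $b_{s'}$ and $w_{\pi(1)}$. After its inner vertices are erased, it contributes
\[
\prod_sK(a_s,b_s,w_1)K(a_s,b_{-s},w_0).
\]
Multiply by $[w_1c]$ and erase $w_0$ and $w_1$. Modulo $t^4$, the result is an expression symmetric in $b_+$ and $b_-$ plus
\[
t^3\sum_s\big([a_sb_s][a_sc]+[a_sb_{-s}]\big).
\]
Multiplying by $[w_0c]$ instead gives the same with $b_+$ and $b_-$ exchanged. Modulo $t^4$, each link thus contributes to~\eqref{eq:forestring} the factor
\[
t^3\sum_{s,s'}ss'\,[a_sb_{s'}]\big([a_sc]-1\big).
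\]

We compute the coefficient of $t^{3m}$. A term chooses one edge $a_sb_{s'}$ in each link, and either ties it to $c$ or takes a factor $-1$. Over each vertex of $C_m$, the two adjacent chosen edges meet in two ways, with sign $+1$, or miss each other in two ways, with sign $-1$. If they meet everywhere, they form a cycle and the term is zero.

Otherwise the chosen edges form $p\geq1$ disjoint paths, of lengths $\ell_1,\dots,\ell_p$, where $p$ is the number of misses. At most one edge of each path can be tied to $c$, so a path of length $\ell$ has total weight $(-1)^\ell(1-\ell)$. Since $m$ is even, the coefficient of $t^{3m}$ is
\[
2^m\sum\ \prod_{i=1}^p(\ell_i-1),
\]
where the sum is over the nonempty sets of vertices of $C_m$ at which the misses occur. All terms are nonnegative and those with $p=1$ are positive, so~\eqref{eq:forestring} is nonzero.

Hence $W_{\Gamma_+}=W_{\Gamma_-}$ if and only if $\Delta=0$. This completes the proof of Theorem~\ref{thm:curves}.\qed

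\begin{remark}
Our graphs are not planar in general. We do not know the complexity of chromatic or Tutte equivalence for planar graphs.
\end{remark}

\appendix
\section{Proof of Lemma~\ref{lem:per}}\label{app}

Reductions to the permanent go back to Valiant~\cite{valiant}; we give a direct proof of the version needed here. In commuting indeterminates of square zero, the product of $m$ linear forms in $m$ indeterminates equals the permanent of their coefficient matrix times the product of the indeterminates.

List every member of $\F$ twice. Take an indeterminate $\nu_S$ for each listed set $S$, and indeterminates $\mu_{S,z}$ and $\rho_{S,z}$ for each $z\in S$. Let the variable $z$ lie in the listed sets $S_1,\dots,S_d$, so that $d\geq2$ is even. Abbreviate the corresponding indeterminates to $\nu_i,\mu_i,\rho_i$, with indices modulo $d$. For each $i$ take the two forms
\[
(\nu_i+\mu_i)\pm(\rho_i+\mu_{i+1}),
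\]
whose product is $2(\nu_i\mu_i-\rho_i\mu_{i+1})$. Choosing the second term for $i$ and the first for $i+1$ gives zero. So the product of all $2d$ forms is
\[
2^d\Big(\prod_i\mu_i\Big)\Big(\prod_i\nu_i+\prod_i\rho_i\Big).
\]
For $z=z_0$, replace $\rho_1$ by $-\rho_1$ in these forms, which changes the sign of $\prod_i\rho_i$. Finally, take the form $\sum_{z\in S}\rho_{S,z}$ for each listed set $S$. The numbers of forms and of indeterminates are equal and even. Let $B$ be the coefficient matrix.

In the product of all the forms, read the choice of $\prod_i\nu_i$ as making $z$ true, and the choice of $\prod_i\rho_i$ as making it false. Two true variables in $S$ produce the factor $\nu_S^2=0$. If $S$ has no true variable, every term of its form $\sum_{z\in S}\rho_{S,z}$ is annihilated. If it has exactly one, exactly one term survives. Thus only solutions contribute, each with the sign determined by $z_0$, and $\per B$ is a power of $2$ times $\Delta$.\qed

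\end{document}
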